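\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Exact $p$-adic identities involving dual sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
$$d_n(x)=\sum_{k=0}^n\binom nk\binom xk2^k\quad\text{and}\quad s_n(x)=\sum_{k=0}^n\binom nk\binom xk\binom{x+k}k.$$
Z.-W. Sun evaluated modulo $p^2$ the sums over $0\le k<p$ of $(\pm1)^kd_k(x)^2$, $(2k+1)d_k(x)^2$, $s_k(x)^2$ and $(2k+1)s_k(x)^2$. We replace all five congruences by exact identities, valid for every odd prime $p$, every $p$-adic integer $x$ and every length $n$ divisible by $p$. They determine the sums modulo every power of $p$. For example, if $p>3$ and $x=r+px'$ with $r\in\{0,\ldots,p-1\}$ and $x'\in\Z_p$, then the leading term gives
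$$\sum_{k=0}^{n-1}s_k(x)^2\equiv(-1)^r\,\frac{p(2x'+1)}{2x+1}\sum_{k=0}^{n/p-1}s_k(x')^2\pmod{n^3\Z_p},$$
and this modulus is best possible. From the next terms we evaluate $\sum_{k=0}^{p-1}s_k(x)^2$ and $\sum_{k=0}^{p-1}(2k+1)s_k(x)^2$ modulo $p^5$ for all $x$ and $p>5$, and we prove three congruences modulo $p^4$ conjectured by Sun.
\end{abstract}

\maketitle

\section{Introduction}

The dual of a sequence $(a_n)_{n\ge0}$ is the sequence $a_n^*=\sum_{k=0}^n\binom nk(-1)^ka_k$. The duals of $(-2)^n\binom xn$ and $\binom xn\binom{-1-x}n$ are the polynomials
$$d_n(x)=\sum_{k=0}^n\binom nk\binom xk2^k\quad\text{and}\quad s_n(x)=\sum_{k=0}^n\binom nk\binom xk\binom{x+k}k$$
studied by Z.-W. Sun \cite{Su}. The values of $d_n$ on $\N=\{0,1,2,\ldots\}$ are the Delannoy numbers. The numbers $s_n(-1/2)$ occur in the work of K. Kimoto and M. Wakayama \cite{KW} on spectral zeta functions.

Throughout, $p$ is an odd prime, $\Z_p$ is the ring of $p$-adic integers, $v$ is the $p$-adic valuation, and $a\equiv b\pmod c$ means $a-b\in c\Z_p$. For $x\in\Z_p$ let $\langle x\rangle_p\in\{0,\ldots,p-1\}$ be its residue modulo $p$, and put
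$$x'=\frac{x-\langle x\rangle_p}p,\qquad \ve(x)=(-1)^{\langle x\rangle_p},\qquad\lambda(x)=\ve(x)\frac{p(2x'+1)}{2x+1}.$$
A quotient whose denominator vanishes is always understood as a limit in $x$. Thus $\lambda(x)$ is the Legendre symbol $(\frac{-1}p)$ whenever $x\equiv-1/2\pmod p$. Differentiation with respect to $x$ is denoted by $\partial$. We write $B_n$, $B_n(x)$, $E_n$ and $E_n(x)$ for the Bernoulli and Euler numbers and polynomials.

Sun \cite[Theorem 1.2]{Su} proved that
\begin{equation}\label{sund}
\sum_{k=0}^{p-1}(-1)^kd_k(x)^2\equiv\ve(x),\qquad\sum_{k=0}^{p-1}d_k(x)^2\equiv\lambda(x)\pmod{p^2},
\end{equation}
and he evaluated $\sum_{k=0}^{p-1}(2k+1)d_k(x)^2$ modulo $p^2$. For $p>3$ he showed in \cite[Theorem 1.4]{Su} that
\begin{equation}\label{suns}
\sum_{k=0}^{p-1}s_k(x)^2\equiv\lambda(x),\qquad\sum_{k=0}^{p-1}(2k+1)s_k(x)^2\equiv0\pmod{p^2},
\end{equation}
assuming $x\not\equiv-1/2\pmod p$ in the first congruence.

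More is now known about \eqref{suns}. For $x=-1/2$ the first congruence holds modulo $p^3$, as conjectured in \cite{KW} and proved by L. Long, R. Osburn and H. Swisher \cite{LOS}, and J.-C. Liu \cite{L2} evaluated this sum modulo $p^4$. For general $x$ the modulus $p^3$, conjectured in \cite{Su}, was reached by C. Wang and S.-J. Wang \cite{WW}; see also Z.-H. Sun \cite{S3}. Using identities of V. J. W. Guo \cite{G}, Liu \cite{L1} evaluated the second sum modulo $p^4$ for $x=-1/2,-1/3,-1/4,-1/6$. Recently Y.-T. Li and Z.-H. Sun \cite{LS} did so for rational $x\not\equiv0,-1,-1/2\pmod p$, and they evaluated each of the two sums modulo $p^5$ at a few particular points.

Each of these results concerns the length $p$ and a fixed power of $p$. We shall give exact identities for all five sums, for all odd $p$, all $x\in\Z_p$ and all lengths divisible by $p$. We need three definitions.

\begin{definition}
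For $j\in\Z^+=\{1,2,\ldots\}$ and $x\in\Z_p$, let $\chi_j(x)=x^{-j}$ if $p\nmid x$ and $\chi_j(x)=0$ otherwise. Let $h_j,e_j:\Z_p\to\Z_p$ be the unique continuous functions (see Lemma \ref{Lharm}) such that
$$h_j(0)=0,\qquad h_j(x)-h_j(x-1)=\chi_j(x)=e_j(x)+e_j(x-1).$$
\end{definition}

\begin{definition}
Put $\ell(0)=0$ and $\ell(m)=\lfloor(m-1)/(p-1)\rfloor$ for $m\in\Z^+$. A power series over $\Q_p$ in finitely many variables is {\it admissible} if each coefficient of total degree $m$ has valuation at least $-\ell(m)$. A function $F$ on $p\Z_p\times\Z_p$ is {\it admissible} if, for every $x\in\Z_p$, the function $F(z,x+w)$ of $z,w\in p\Z_p$ is given by an admissible series.
\end{definition}

An admissible function has an expansion $F(z,x)=\sum_{j\ge0}F_j(x)z^j$ with $v(F_j(x))\ge-\ell(j)$. As $j-\ell(j)$ is nondecreasing, for $n\in p\Z^+$ we have
\begin{equation}\label{tail}
F(n,x)\equiv\sum_{j=0}^{m-1}F_j(x)n^j\pmod{n^m/p^{\ell(m)}}\qquad\text{for all }m\in\Z^+.
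\end{equation}
The modulus is $n^m$ when $m<p$, and its valuation tends to infinity with $m$. We write $O(z^m)$ for terms of degree at least $m$ in $z$.

\begin{definition}\label{DPsi}
Let $f$ stand for one of the letters $d,s$. If $f=d$, put
$$M(\xi)=\begin{pmatrix}1+\xi&\xi\\ \xi&\xi-1\end{pmatrix},\qquad c(z)=ze_1(z).$$
If $f=s$, put
$$M(\xi)=\begin{pmatrix}1+2\xi+2\xi^2&-2\xi^2\\2\xi^2&-1+2\xi-2\xi^2\end{pmatrix},\qquad c(z)=z^2h_2(z).$$
In both cases $\det M(\xi)=-1$ and $M(0)=J:=\operatorname{diag}(1,-1)$. For $z\in p\Z_p$ define
\begin{equation}\label{Psi0}
\Psi(z,0)=\begin{pmatrix}1+c(z)&-c(z)\\c(z)&1-c(z)\end{pmatrix}
\end{equation}
and, for $x=1,2,3,\ldots$,
\begin{equation}\label{Psirec}
\Psi(z,x)=\begin{cases}M(z/x)\,\Psi(z,x-1)\,J&\text{if }p\nmid x,\\ M(z/x)\,\Psi(z,x-1)\,M(z/x)^{-1}&\text{if }p\mid x.\end{cases}
\end{equation}
\end{definition}

The factors $M(z/x)$ have unbounded powers of $p$ in their denominators. Our first theorem shows that these cancel.

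\begin{theorem}\label{T1}
Let $f\in\{d,s\}$. Then $\Psi$ extends to $p\Z_p\times\Z_p$ as a matrix
\begin{equation}\label{shape}
\Psi(z,x)=\begin{pmatrix}\alpha(z,x)&\beta(z,x)\\ \beta(-z,x)&\alpha(-z,x)\end{pmatrix}
\end{equation}
of determinant $1$, where $\alpha$ and $\beta$ are admissible. For all $N\in\Z^+$ and $x\in\Z_p$ we have
\begin{equation}\label{frob}
\begin{pmatrix}f_{pN}(x)\\f_{pN-1}(x)\end{pmatrix}=\Psi(pN,x)\begin{pmatrix}f_N(x')\\ \ve(x)f_{N-1}(x')\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{remark}\label{R1}
(a) By continuity, \eqref{Psirec} holds for all nonzero $x\in\Z_p$. Write $\alpha=\sum\alpha_m(x)z^m$ and $\beta=\sum\beta_m(x)z^m$. The coefficient of $z^m$ in \eqref{Psirec} expresses $\alpha_m(x)-\alpha_m(x-1)$ and $\beta_m(x)+\beta_m(x-1)$ through coefficients of smaller index. So all the coefficients can be computed successively, as iterated harmonic sums.

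(b) Theorem \ref{T1} is in the spirit of the Boyarsky principle (see B. Dwork \cite{D}), according to which Frobenius matrices of hypergeometric type vary analytically with the exponents. Our proof cuts a sum into blocks of length $p$ and reduces modulo telescoping sums. This is an elementary version of Dwork's method, and H. Zheng \cite{Z} used a related device for the numbers $16^ns_n(-1/2)$. The values $s_p(x)$ and $s_{p-1}(x)$ were determined modulo $p^3$ by Z.-H. Sun \cite{S2}.
\end{remark}

For indeterminates $U$ and $V$, define
\begin{equation}\label{PQW}
\begin{pmatrix}P\\Q\end{pmatrix}=\Psi(z,x)\begin{pmatrix}U\\V\end{pmatrix}\qquad\text{and}\qquad W=Q\,\partial P-P\,\partial Q,
\end{equation}
where $\partial$ treats $U$ and $V$ as constants. The next two theorems are our main results. The forms $R_i$ in them do not depend on $N$, so \eqref{tail} turns each identity into a congruence modulo any prescribed power of $p$, uniformly in $N$ and $x$.

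\begin{theorem}\label{T2}
Let $f=d$ and put
\begin{gather*}
R_1=\frac{zW}2,\qquad R_2=\frac{z(PQ-UV)}{2x+1},\\
R_3=\frac{z^2}4\left(\frac{(P+Q)^2-(U+V)^2}{x+1}-\frac{(P-Q)^2-(U-V)^2}x\right).
\end{gather*}

{\rm(i)} These are quadratic forms in $U,V$ with admissible coefficients, and
\begin{align*}
R_1&=\left(\frac{e_2(x)}2(U^2+V^2)-h_2(x)UV\right)z^2+O(z^3),\\
R_2&=\frac{e_1(x)}{2x+1}(U^2-V^2)z^2+O(z^3),\\
R_3&=\frac{(2x+1)e_1(x)-e_1(0)-h_1(x)}{2x(x+1)}(U^2-V^2)z^3+O(z^4).
\end{align*}

{\rm(ii)} Let $x\in\Z_p$ and $n=pN$ with $N\in\Z^+$. For $z=n$, $U=d_N(x')$ and $V=\ve(x)d_{N-1}(x')$, we have
\begin{align}
\sum_{k=0}^{n-1}(-1)^kd_k(x)^2&=\ve(x)\sum_{k=0}^{N-1}(-1)^kd_k(x')^2+(-1)^{n-1}R_1,\label{d1}\\
\sum_{k=0}^{n-1}d_k(x)^2&=\lambda(x)\sum_{k=0}^{N-1}d_k(x')^2+R_2,\label{d2}\\
\sum_{k=0}^{n-1}(2k+1)d_k(x)^2&=\frac{n^2}4\left(\frac{(U+V)^2}{x+1}-\frac{(U-V)^2}x\right)+R_3.\label{d3}
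\end{align}
\end{theorem}

\begin{theorem}\label{T3}
Let $f=s$ and put
$$R_4=\frac{z^2W}{2x+1},\qquad R_5=z^2(PQ-UV)-z^4\,\frac{(P-Q)^2-(U-V)^2}{x(x+1)}.$$

{\rm(i)} These are quadratic forms in $U,V$ with admissible coefficients, and
\begin{align*}
R_4&=-\frac{4h_2(x)}{2x+1}UVz^3+\frac{4e_3(x)}{2x+1}(U^2-V^2)z^4+O(z^5),\\
R_5&=2e_2(x)(U^2+V^2)z^4+O(z^5).
\end{align*}

{\rm(ii)} Let $x\in\Z_p$ and $n=pN$ with $N\in\Z^+$. For $z=n$, $U=s_N(x')$ and $V=\ve(x)s_{N-1}(x')$, we have
\begin{align}
\sum_{k=0}^{n-1}s_k(x)^2&=\lambda(x)\sum_{k=0}^{N-1}s_k(x')^2+R_4,\label{s1}\\
\sum_{k=0}^{n-1}(2k+1)s_k(x)^2&=n^2UV-\frac{n^4(U-V)^2}{x(x+1)}+R_5.\label{s2}
\end{align}
\end{theorem}

The main terms alone extend \eqref{sund} and the theorem of \cite{WW} to all lengths divisible by $p$.

\begin{corollary}\label{C1}
Let $x\in\Z_p$ and $n=pN$ with $N\in\Z^+$. Then
\begin{align}
\sum_{k=0}^{n-1}(-1)^kd_k(x)^2&\equiv\ve(x)\sum_{k=0}^{N-1}(-1)^kd_k(x')^2\pmod{n^2},\label{cd1}\\
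\sum_{k=0}^{n-1}d_k(x)^2&\equiv\lambda(x)\sum_{k=0}^{N-1}d_k(x')^2\pmod{n^2},\\
\sum_{k=0}^{n-1}s_k(x)^2&\equiv\lambda(x)\sum_{k=0}^{N-1}s_k(x')^2\pmod{n^3/3}.\label{cs1}
\end{align}
\end{corollary}

\begin{remark}
(a) For $x=-1/2$ and $n$ a power of $p$, a congruence of the shape \eqref{cs1} was observed numerically in \cite{LOS}.

(b) We have $d_k(1)=s_k(1)=2k+1$. So for $x=1$ the two sides of \eqref{cd1} differ by $\pm2n^2$, and those of \eqref{cs1} differ by $4n^3/3$. These two moduli are therefore optimal for every $p$ and $N$. Also, \eqref{cd1} is false for $p=n=2$ and $x=0$.

(c) Discarding the terms of degree at least $m$ in $R_4$ gives a congruence modulo $n^m$ for $m<p$, but not for $m=p$. Indeed, for $x=(p-1)/2$ the values $U,V$ do not depend on $N$, and $\sum_{k=0}^{n-1}s_k(x)^2$ is a polynomial in $n$ of degree $p$ whose leading coefficient has valuation $-1$.
\end{remark}

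For the original length $p$ we obtain the following congruences.

\begin{corollary}\label{C2}
Let $x\in\Z_p$ and $U=1+x'(x'+1)$. If $p>5$, then
\begin{align}
\sum_{k=0}^{p-1}s_k(x)^2\equiv{}&\lambda(x)-4\ve(x)U\frac{h_2(x)}{2x+1}p^3\notag\\
&+4(U^2-1)\frac{e_3(x)}{2x+1}p^4\pmod{p^5},\label{p5a}\\
\sum_{k=0}^{p-1}(2k+1)s_k(x)^2\equiv{}&\ve(x)Up^2-\frac{(U-\ve(x))^2}{x(x+1)}p^4\notag\\
&+(U^2+1)E_{p-3}(-x)p^4\pmod{p^5}.\label{p5b}
\end{align}
If $p>3$ and $x\not\equiv-1/2\pmod p$, then
\begin{equation}\label{p4}
\sum_{k=0}^{p-1}s_k(x)^2\equiv\lambda(x)-\frac{2\ve(x)U}{2x+1}B_{p-2}(-x)p^3\pmod{p^4}.
\end{equation}
\end{corollary}

\begin{corollary}\label{C3}
If $p>3$, then
\begin{align*}
\sum_{k=0}^{p-1}s_k\left(-\frac13\right)^2&\equiv p-\frac{14}3\leg p3p^3B_{p-2}\left(\frac13\right)\pmod{p^4},\\
\sum_{k=0}^{p-1}s_k\left(-\frac14\right)^2&\equiv\leg2pp-26\leg{-2}pp^3E_{p-3}\pmod{p^4},\\
\sum_{k=0}^{p-1}s_k\left(-\frac16\right)^2&\equiv\leg3pp-\frac{155}{12}\leg{-1}pp^3B_{p-2}\left(\frac13\right)\pmod{p^4}.
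\end{align*}
If $p>5$ and $H_{p-1}=\sum_{k=1}^{p-1}1/k$, then
\begin{equation}\label{KW5}
\sum_{k=0}^{p-1}s_k\left(-\frac12\right)^2\equiv\leg{-1}p(1+21pH_{p-1})+21p^4E_{p-5}\pmod{p^5}.
\end{equation}
\end{corollary}

\begin{remark}
The first three congruences are the parts of \cite[Conjecture 6.11]{Su} not covered by \cite{L1,L2}; we know of no earlier proof of them. Congruence \eqref{KW5} refines the main results of \cite{LOS} and \cite{L2}.
\end{remark}

Section 2 contains the lemmas that we need. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and the corollaries in Section 5.

\section{Some lemmas}

We use the following known recurrences for $k\in\N$ (see \cite{S1} and \cite[Section 1]{S3}), in which the argument $x$ is omitted:
\begin{gather}
(k+1)d_{k+1}=(2x+1)d_k+kd_{k-1},\label{recd}\\
(k+1)^2(s_{k+1}-s_k)-k^2(s_k-s_{k-1})=x(x+1)s_k.\label{recs}
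\end{gather}
They imply that
\begin{equation}\label{sym}
d_n(-1-x)=(-1)^nd_n(x)\quad\text{and}\quad s_n(-1-x)=s_n(x).
\end{equation}
Put
$$Y_n(x)=\begin{pmatrix}f_n(x)\\f_{n-1}(x)\end{pmatrix},\qquad\omega_n=f_{n-1}\partial f_n-f_n\partial f_{n-1},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
For both choices of $f$ we have
\begin{equation}\label{swap}
SM(-\xi)S=-M(\xi).
\end{equation}

The point of the first lemma is that the step from $x-1$ to $x$ depends only on the ratio $n/x$.

\begin{lemma}\label{Lshift}
For $n\in\Z^+$ and $x\ne0$ we have
\begin{equation}\label{shift}
Y_n(x)=M(n/x)Y_n(x-1).
\end{equation}
For fixed $x\in\N$, $f_n(x)$ is a polynomial in $n$, and this polynomial satisfies
\begin{equation}\label{refl}
f_{-n}(x)=(-1)^xf_{n-1}(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B$ be the entries of $Y_n(x)$, let $a,b$ be those of $Y_n(x-1)$, and let $\xi=n/x$.

Suppose that $f=d$. Pascal's rule gives $A-a-B+b=2b$ and
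$$x(A-a)=\sum_kk\binom nk\binom xk2^k=n(A-B).$$
Hence $A-a=B+b=\xi(a+b)$, which is \eqref{shift}.

Suppose that $f=s$, and put $\Delta_k^\pm=\binom xk\binom{x+k}k\pm\binom{x-1}k\binom{x+k-1}k$. Then $\Delta_0^+=2$ and $\Delta_0^-=0$. For $k\ge1$, the numbers $\Delta_k^+$ and $\Delta_k^-$ are respectively $2x$ and $2k$ times $k!^{-2}\prod_{|i|<k}(x+i)$. Thus
$$x\Delta_k^-=k\Delta_k^+\quad\text{and}\quad x\Delta_k^+=(k+1)\Delta_{k+1}^-+k\Delta_k^-\qquad(k\in\N).$$
Summing these against $\binom nk$ and $\binom{n-1}k$ respectively, we get
$$x(A-a)=n(A+a-B-b),\qquad x(B+b)=n(A-a-B+b).$$
The solution is $A-a=2\xi a+2\xi^2(a-b)$, $B+b=2\xi b+2\xi^2(a-b)$, which is \eqref{shift}.

For $x\in\N$ the sum defining $f_n(x)$ may be taken over $0\le k\le x$, so it is a polynomial in $n$. Therefore $Y_n(x)=M(n/x)\cdots M(n/1)(1,1)^T$ identically in $n$, and \eqref{refl} follows from \eqref{swap}.
\end{proof}

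The next lemma consists of formulas of Christoffel--Darboux type. Closed forms for the sums involving $d_k$ were given in \cite{S1}, while \eqref{cf4} is \cite[(3.13)]{S3} and \eqref{cf5} is \cite[(3.5)]{LS}.

\begin{lemma}
For $n\in\Z^+$ we have
\begin{align}
2\sum_{k=0}^{n-1}(-1)^kd_k^2&=(-1)^{n-1}n\omega_n\qquad(f=d),\label{cf1}\\
(2x+1)\sum_{k=0}^{n-1}d_k^2&=nd_nd_{n-1},\label{cf2}\\
\sum_{k=0}^{n-1}(2k+1)d_k^2&=\frac{n^2}4\left(\frac{(d_n+d_{n-1})^2}{x+1}-\frac{(d_n-d_{n-1})^2}x\right),\label{cf3}\\
(2x+1)\sum_{k=0}^{n-1}s_k^2&=n^2\omega_n\qquad(f=s),\label{cf4}\\
\sum_{k=0}^{n-1}(2k+1)s_k^2&=n^2s_ns_{n-1}-\frac{n^4(s_n-s_{n-1})^2}{x(x+1)}.\label{cf5}
\end{align}
\end{lemma}

\begin{proof}
Put $F_k=k^2(2(2x+1)d_kd_{k-1}-d_k^2-d_{k-1}^2)$. By \eqref{recd},
\begin{gather*}
(k+1)\omega_{k+1}+k\omega_k=2d_k^2,\qquad(k+1)d_{k+1}d_k-kd_kd_{k-1}=(2x+1)d_k^2,\\
F_{k+1}-F_k=4x(x+1)(2k+1)d_k^2.
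\end{gather*}
Put $G_k=k^2(s_k-s_{k-1})$. By \eqref{recs}, for $f=s$ we have
\begin{gather*}
(k+1)^2\omega_{k+1}-k^2\omega_k=(2x+1)s_k^2,\\
\frac{G_{k+1}^2-G_k^2}{x(x+1)}=s_k(G_{k+1}+G_k)=(k+1)^2s_{k+1}s_k-k^2s_ks_{k-1}-(2k+1)s_k^2.
\end{gather*}
So all five sums telescope.
\end{proof}

We also need a representation of $s_n$ as a very-well-poised series with argument $-1$. This choice makes a certain leading coefficient in Lemma \ref{Lmom} a $p$-adic unit. For $n\in\N$ and $x\in\Z^+$ put
$$\tau_k(n,x)=\frac{(x+k-1)!^4\,n!^2}{(x-1)!^3\,k!^4\,(n-k)!\,(x+n+k)!}\qquad(0\le k\le n),$$
and $\tau_k(n,x)=0$ for all other $k\in\Z$. For every $k\in\Z$ we then have
\begin{equation}\label{rectau}
(k+1)^4(x+n+k+1)\tau_{k+1}(n,x)=(x+k)^4(n-k)\tau_k(n,x).
\end{equation}

\begin{lemma}\label{LWh}
For $n\in\N$ and $x\in\Z^+$ we have
$$s_n(-x)=\sum_{k=0}^n(2k+x)\tau_k(n,x).$$
\end{lemma}

\begin{proof}
Write $(a)_k=a(a+1)\cdots(a+k-1)$. The terminating case of Whipple's transformation \cite[Section 4.4]{B} states that
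\begin{multline*}
\sum_{k=0}^n\frac{a+2k}a\cdot\frac{(-1)^k(a)_k(b)_k(c)_k(d)_k(-n)_k}{k!\,(1+a-b)_k(1+a-c)_k(1+a-d)_k(1+a+n)_k}\\
=\frac{(1+a)_n}{(1+a-d)_n}\sum_{k=0}^n\frac{(1+a-b-c)_k(d)_k(-n)_k}{k!\,(1+a-b)_k(1+a-c)_k}.
\end{multline*}
Take $a=b=c=d=x$. The last sum becomes $s_n(-x)$, and multiplication by $n!/(1+x)_n$ gives the result.
\end{proof}

\begin{lemma}\label{Lharm}
{\rm(i)} Let $G:\Z_p\to\Q_p$ be continuous. There are unique continuous functions $h,e$ with $h(0)=0$ and $h(x)-h(x-1)=G(x)=e(x)+e(x-1)$. If $G$ takes values in $p^i\Z_p$, then so do $h$ and $e$.

{\rm(ii)} On $p\Z_p$, the function $h_1$ is even and $h_2$ is odd.

{\rm(iii)} We have $2e_j(x)\equiv E_{p-1-j}(x+1)\pmod p$ for $1\le j\le p-2$. If $p>3$, then $2h_2(x)\equiv B_{p-2}(-x)\pmod p$.
\end{lemma}

\begin{proof}
(i) Let $\nabla G(x)=G(x)-G(x-1)$. By Mahler's theorem \cite[Chapter 4]{R}, the function $h(x)=\sum_{0<k\le x}G(k)$ extends continuously from $\N$ to $\Z_p$, and $\nabla^mG\to0$ uniformly. We may therefore take $e=\sum_{m\ge0}2^{-m-1}\nabla^mG$. The claim on the values and the uniqueness of $h$ are clear. A continuous solution of $e(x)=-e(x-1)$ satisfies $e(x+p^m)=-e(x)$ for all $m$, so it vanishes.

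(ii) The function $(-1)^{j-1}h_j(-1-x)$ satisfies the conditions defining $h_j(x)$, and $h_j(-1-x)=h_j(-x)$ when $p\mid x$.

(iii) We have $\chi_j(x)\equiv x^{p-1-j}\pmod p$. For $G(x)=x^m$ we have $e(x)=E_m(x+1)/2$. For $G(x)=x^{p-3}$ with $p>3$ we have
$$h(x)=\frac{B_{p-2}(x+1)}{p-2}=\frac{B_{p-2}(-x)}{2-p}.$$
Now apply (i) to the differences.
\end{proof}

A power series is {\it restricted} if its coefficients tend to $0$. An admissible series becomes restricted when all its variables are multiplied by $p$. In a polynomial ring over $\Z_p$, let $\fm$ be the ideal generated by $p$ and the variables.

\begin{lemma}\label{Ladm}
{\rm(i)} The admissible series form a ring containing all power series over $\Z_p$. If $F$ is admissible with constant term $0$, then $\exp F$ is admissible.

{\rm(ii)} If $F_m\in\fm^m$ for $m\in\N$, then $\sum_mp^{-\ell(m)}F_m$ converges to an admissible series, both coefficientwise and at all points with coordinates in $p\Z_p$. In particular, substituting elements of $\fm$ for the variables preserves admissibility.

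{\rm(iii)} If $F(z,x)$ is an admissible function, then so is $z\,\partial F$. If moreover $x_0\in\Z_p$ and $F(z,x_0)=0$ for all $z$, then $zF/(x-x_0)$ is admissible.
\end{lemma}

\begin{proof}
(i) We have $\ell(a)+\ell(b)\le\ell(a+b)$. For $j\ge1$, a coefficient of degree $m$ in $F^j/j!$ has valuation at least $-\frac{m-j}{p-1}-\frac{j-1}{p-1}$, and hence at least $-\ell(m)$.

(ii) A coefficient of degree $i$ in $p^{-\ell(m)}F_m$ has valuation at least
$$\max(m-i,0)-\ell(m)\ge-\ell(i).$$
After the variables are multiplied by $p$, all the coefficients of this term have valuation at least $m-\ell(m)$, which tends to infinity.

(iii) By (ii) it suffices to test one centre in each residue class. The operators $z\,\partial/\partial w$ and $z/w$ send a monomial divisible by $w$ to an integer multiple of a monomial of the same degree. This settles $z\,\partial F$, and also $zF/(x-x_0)$ at the centre $x_0$. On the other classes $1/(x-x_0)$ is a power series over $\Z_p$.
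\end{proof}

The next lemma is a form of the classical expansion of the $p$-adic gamma function (cf. \cite[Chapter 7]{R}). We include a proof because we need precise denominators.

\begin{lemma}\label{Lgam}
There is an odd power series $g(z)$, convergent on $p\Z_p$, such that
\begin{equation}\label{fact}
(pa)!=p^a\,a!\,(p-1)!^a\exp g(pa)\qquad\text{for all }a\in\N.
\end{equation}
If $l_1,\ldots,l_q$ are linear forms over $\Z$ and $c_1,\ldots,c_q$ are integers with $\sum_ic_il_i=0$, then $\sum_ic_ig(l_i)$ is an admissible series.
\end{lemma}

\begin{proof}
Put $\sigma_m=\sum_{j=1}^{p-1}j^{-m}$. Equation \eqref{fact} holds if
$$g(pa)=\sum_{k=0}^{a-1}\sum_{j=1}^{p-1}\log\left(1+\frac{pk}j\right)=\sum_{m\ge1}\frac{(-1)^{m-1}\sigma_mp^m}m\sum_{k=0}^{a-1}k^m.$$
By Bernoulli's formula for power sums, we may take $g(z)=\sum_{m\ge1}g_mz^m/m!$ with
$$g_m=\sum_{\substack{i\ge0\\m+i\ge2}}(-1)^{m+i}\sigma_{m+i-1}\,(m+i-2)!\,\frac{B_ip^{i-1}}{i!}.$$
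Since $v(B_i)\ge-1$, the terms of the double series tend to $0$ for $z\in p\Z_p$, which justifies the rearrangement.

The terms with $i\ge1$ lie in $\Z_p$, because $B_1=-1/2$ and $v(i!)\le i-2$ for $i\ge2$. The term with $i=0$ is $\pm\sigma_{m-1}(m-2)!/p$. It lies in $\Z_p$ unless $p-1\mid m-1$ and $m-2<p$, that is, unless $m=p$. Thus $g_m\in\Z_p$ for $m\ne p$, and $pg_p\in\Z_p$. The last assertion now follows from $v(m!)\le\ell(m)$ and the polynomial congruence $\sum_ic_il_i^p\equiv(\sum_ic_il_i)^p=0\pmod p$.

Finally, $g(z+p)-g(z)=\log\prod_{j=1}^{p-1}(1+z/j)$ on $p\Z_p$, and the product is invariant under $z\mapsto-p-z$. So $g(z)+g(-z)$ has period $p$. It vanishes at $0$, and hence identically.
\end{proof}

\begin{lemma}\label{Luniq}
Let $a,b$ be restricted power series in two variables over $\Q_p$. If
$$a(N,t)f_N(t)+b(N,t)f_{N-1}(t)=0\qquad\text{for all }N\in\Z^+\text{ and }t\in\Z_p,$$
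then $a=b=0$.
\end{lemma}

\begin{proof}
By \eqref{recd} and \eqref{recs}, $f_N$ and $f_{N-1}$ are coprime in $\Q[t]$. Hence $f_N(t)$ divides $b(N,t)$ in the ring of restricted series in $t$. Moreover $f_N$ is a constant multiple of a monic polynomial over $\Z_p$ of degree at least $N$, namely $N!\,d_N/2^N$ or $N!^2s_N$.

Suppose that $b(N_0,t)\ne0$ for some $N_0\in\Z^+$. After scaling, we may assume that this series has coefficients in $\Z_p$ and reduces modulo $p$ to a nonzero polynomial $\bar b$. For $N=N_0+p^j$ with $j$ large, $b(N,t)$ has the same reduction. Since the Gauss norm is multiplicative, the above divisibility gives $\deg\bar b\ge N$ for all these $N$, which is impossible. As $\Z^+$ is dense in $\Z_p$, we get $b=0$, and then $a=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first treat the case $p\mid x$. For integers $t\ge N\ge1$ and $K\ge0$, write
$$z=pN,\qquad w=pt,\qquad u=pK.$$
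The letters $z,w,u$ also serve as the variables of polynomials and power series, all of which are independent of $N,t,K$. Put
\begin{align*}
&\phi_n(x)=d_n(x),&&T_k(n,x)=\binom nk\binom xk2^k,&&y=u&&\text{if }f=d,\\
&\phi_n(x)=s_n(-x),&&T_k(n,x)=(2k+x)\tau_k(n,x),&&y=2u+w&&\text{if }f=s.
\end{align*}
By Lemma \ref{LWh}, in both cases $\phi_n(x)=\sum_{k=0}^nT_k(n,x)$ for $x\in\Z^+$.

\begin{lemma}\label{Lmom}
Let $j\in\N$, with $j$ even if $f=s$. There are $a_j,b_j\in\fm^j\subseteq\Z_p[z,w]$ such that
$$\mu_j:=\sum_{K=0}^NT_K(N,t)\,y^j=a_j\phi_N(t)+b_j\phi_{N-1}(t).$$
\end{lemma}

\begin{proof}
We have $\mu_0=\phi_N(t)$. Write $T_K=T_K(N,t)$.

Let $f=d$. From $(N-K)T_K=NT_K(N-1,t)$ we get $\mu_1=z\phi_N(t)-z\phi_{N-1}(t)$. Put
$$L_j=2(z-y)(w-y)(y+p)^j-y^{j+2},$$
which is monic in $y$ of degree $m=j+2$. Since $(K+1)^2T_{K+1}=2(N-K)(t-K)T_K$, we have $T_KL_j=(y+p)^{j+2}T_{K+1}-y^{j+2}T_K$. Therefore
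\begin{equation}\label{tele}
\sum_{K=0}^NT_KL_j=0.
\end{equation}

Let $f=s$. From $(N-K)(N+t+K)T_K=N^2T_K(N-1,t)$ and $4(z-u)(z+w+u)=(2z+w)^2-y^2$ we get
$$\mu_2=(2z+w)^2\phi_N(t)-4z^2\phi_{N-1}(t).$$
For even $j$ define $L_j$ by
$$yL_j=(w+u)^4(z-u)(y+p)^j-u^4(w+z+u)(y-p)^j,\qquad u=\frac{y-w}2.$$
The substitution $y\mapsto-y$ sends $u$ to $-w-u$ and changes the sign of the right-hand side. So $L_j$ is an even polynomial in $y$, of degree $m=j+4$ and with leading coefficient $-1/16$. Put $G_K=u^4(w+z+u)(y-p)^j\tau_K(N,t)$. Then $pT_KL_j=G_{K+1}-G_K$ by \eqref{rectau}, and $G_0=G_{N+1}=0$. So \eqref{tele} holds again.

In both cases the coefficient of $y^m$ in $L_j$ is a unit of $\Z_p$, and that of $y^i$ lies in $\fm^{m-i}$. Thus \eqref{tele} gives $\mu_m=\sum_{i<m}c_i\mu_i$ with $c_i\in\fm^{m-i}$, where only even $i$ occur if $f=s$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{Lblock}
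There are admissible series $a(z,w)$ and $b(z,w)$ such that
\begin{equation}\label{row1}
f_{pN}(pt)=a(pN,pt)f_N(t)+b(pN,pt)f_{N-1}(t)
\end{equation}
for all $N\in\Z^+$ and $t\in\Z_p$.
\end{lemma}

\begin{proof}
Let $t\ge N$ be an integer. Take $I=\{0,\ldots,p-1\}$ if $f=d$, and $I=\{j\in\Z:|j|<p/2\}$ if $f=s$. We claim that there is an admissible series $F(z,w,y)$, even in $y$ if $f=s$, such that
\begin{equation}\label{block}
\sum_{j\in I}T_{pK+j}(pN,pt)=T_K(N,t)F(z,w,y)\qquad(0\le K\le N).
\end{equation}

Let $f=d$. By \eqref{fact} we have $T_{pK}(pN,pt)=T_K(N,t)\gamma$, where
$$\gamma=\exp\left(g(z)+g(w)-2g(u)-g(z-u)-g(w-u)+\frac{\log2^{p-1}}p\,u\right).$$
This series is admissible by Lemmas \ref{Lgam} and \ref{Ladm}(i). So \eqref{block} holds with
$$F=\gamma\sum_{j=0}^{p-1}\prod_{i=0}^{j-1}\frac{2(z-u-i)(w-u-i)}{(u+i+1)^2},$$
since each of the products lies in $\Z_p[[z,w,u]]$.

Let $f=s$. By \eqref{fact} and $(pa-1)!=(pa)!/(pa)$, we have $\tau_{pK}(pN,pt)=p^{-1}\tau_K(N,t)\gamma$, where now
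$$\gamma=\exp\big(4g(w+u)-4g(u)+2g(z)-3g(w)-g(z-u)-g(w+z+u)\big).$$
This series is admissible for the same reason, also in the variables $z,w,y$. Let $\iota$ be the substitution $u\mapsto-w-u$, that is, $y\mapsto-y$. Since $g$ is odd, $\iota\gamma=\gamma$. For $0<j<p/2$ put
$$\rho_j=\prod_{i=0}^{j-1}\frac{(w+u+i)^4(z-u-i)}{(u+i+1)^4(w+z+u+i+1)}\in\Z_p[[z,w,y]].$$
Using \eqref{rectau} forwards and backwards, with arguments $(pN,pt)$, we find that
$$\tau_{pK+j}=\rho_j\,\tau_{pK}\quad\text{and}\quad\tau_{pK-j}=(\iota\rho_j)\,\tau_{pK}.$$
Hence the left-hand side of \eqref{block} equals
$$p^{-1}\tau_K(N,t)\,\gamma\,\bigg[y+\sum_{0<j<p/2}\big((y+2j)\rho_j+(y-2j)\iota\rho_j\big)\bigg].$$
The expression in square brackets is a power series over $\Z_p$ that is odd in $y$. So it is $y$ times such a series that is even in $y$. As $T_K(N,t)=y\,\tau_K(N,t)/p$, the claim is proved.

The blocks $pK+I$ with $0\le K\le N$ are disjoint and cover $\{0,\ldots,pN\}$, and the terms with other indices vanish. Write $F=\sum c_{ikj}z^iw^ky^j$ and sum \eqref{block} over $K$. By Lemma \ref{Lmom},
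$$\phi_{pN}(pt)=\Big(\sum c_{ikj}z^iw^ka_j\Big)\phi_N(t)+\Big(\sum c_{ikj}z^iw^kb_j\Big)\phi_{N-1}(t).$$
The two series are admissible by Lemma \ref{Ladm}(ii). By continuity the identity holds for all $t\in\Z_p$. This is \eqref{row1} if $f=d$. If $f=s$, replace $t$ by $-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We construct an admissible matrix $\Phi$ satisfying \eqref{frob}, and then show that it extends $\Psi$.

(i) For fixed $t\in\N$, both sides of \eqref{row1} are continuous functions of $N\in\Z_p$. So we may replace $N$ by $-N$. In view of \eqref{refl} and $(-1)^{pt}=(-1)^t$, this gives
$$f_{pN-1}(pt)=b(-pN,pt)f_N(t)+a(-pN,pt)f_{N-1}(t).$$
For $N\in\Z^+$ this extends to all $t\in\Z_p$. For $z,w\in p\Z_p$ define
$$\Phi(z,w)=\begin{pmatrix}a(z,w)&b(z,w)\\b(-z,w)&a(-z,w)\end{pmatrix},$$
and for $r=1,\ldots,p-1$ define
\begin{equation}\label{Phi1}
\Phi(z,r+w)=M\left(\frac z{r+w}\right)\Phi(z,r-1+w)J.
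\end{equation}
The entries of $M(z/(r+w))$ lie in $\Z_p[[z,w]]$, so those of $\Phi$ are admissible by Lemma \ref{Ladm}. By \eqref{swap} we have $S\Phi(-z,x)S=\Phi(z,x)$ for all $x$. Thus $\Phi$ has the shape \eqref{shape}, and we call its first row $(\alpha,\beta)$. For $n=pN$ and $r=\langle x\rangle_p$, Lemma \ref{Lshift} gives
\begin{equation}\label{PhiY}
Y_n(x)=\Phi(n,x)J^rY_N(x'),
\end{equation}
which is \eqref{frob} for $\Phi$.

(ii) Write \eqref{recd} or \eqref{recs} as $Y_{k+1}(x)=C_k(x)Y_k(x)$, with $C_k$ the companion matrix. Then $\det C_k=-k/(k+1)$ if $f=d$, and $\det C_k=k^2/(k+1)^2$ if $f=s$. We claim that
\begin{gather}
\Phi(z,x)=M(z/x)\Phi(z,x-1)M(z/x)^{-1}\qquad(0\ne x\in p\Z_p),\label{Phi2}\\
\Phi(z,-1-x)=\begin{cases}J\Phi(z,x)J&\text{if }f=d,\\ \Phi(z,x)&\text{if }f=s,\end{cases}\label{Phi3}\\
\Phi(n+p,x)J^rC_N(x')=C_{n+p-1}(x)\cdots C_n(x)\Phi(n,x)J^r.\label{Phi4}
\end{gather}
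By continuity it suffices to take $z=n=pN$ with $N\in\Z^+$.

For $x=pt\ne0$ we have $(x-1)'=t-1$ and $n/x=N/t$. So by \eqref{shift} and \eqref{PhiY}, both sides of \eqref{Phi2} send $Y_N(t)$ to $Y_n(x)$. Next, $(-1-x)'=-1-x'$, $\ve(-1-x)=\ve(x)$ and $(-1)^n=(-1)^N$. So by \eqref{sym}, both sides of \eqref{Phi3} send $J^rY_N(-1-x')$ to $Y_n(-1-x)$. Finally, both sides of \eqref{Phi4} send $Y_N(x')$ to $Y_{n+p}(x)$. For fixed $r$, after clearing the polynomial denominators, all entries are restricted power series in $N$ and $x'$. Lemma \ref{Luniq}, applied to each row of the differences, proves the three equations.

(iii) Since $f_k(0)=1$, \eqref{PhiY} gives
\begin{equation}\label{norm}
\alpha(z,0)+\beta(z,0)=1.
\end{equation}
At $z=0$, \eqref{Phi1}, \eqref{Phi2} and continuity give $\Phi(0,x)=J\Phi(0,x-1)J$ for all $x$. By Lemma \ref{Lharm}(i) and \eqref{norm}, $\Phi(0,x)$ is the identity matrix. Now $\prod_{k=n}^{n+p-1}\det C_k=\det C_N\ne0$. Hence \eqref{Phi4} shows that $\det\Phi(pN,x)$ does not depend on $N$. Letting $N\to0$ in $\Z_p$, we obtain $\det\Phi=1$.

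(iv) By \eqref{norm}, $1=\det\Phi(z,0)=1-\beta(z,0)-\beta(-z,0)$. So $\tilde c(z):=-\beta(z,0)$ is odd, and $\Phi(z,0)$ has the form \eqref{Psi0} with $\tilde c$ in place of $c$. It remains to show that $\tilde c=c$.

For $x=0$ and $k\ge1$, the solutions of \eqref{recd} or \eqref{recs} are spanned by $1$ and $\eta_k$, where
$$\eta_k=\sum_{j=1}^k\frac{(-1)^j}j\quad\text{if }f=d,\qquad\eta_k=\sum_{j=1}^k\frac1{j^2}\quad\text{if }f=s.$$
By \eqref{Phi4} there are constants $\kappa_1,\kappa_2$ such that
$$\Phi(n,0)\begin{pmatrix}\eta_N\\ \eta_{N-1}\end{pmatrix}=\begin{pmatrix}\kappa_1\eta_n+\kappa_2\\ \kappa_1\eta_{n-1}+\kappa_2\end{pmatrix}\qquad\text{for all }n=pN\in p\Z^+.$$
Subtracting the rows, we get $\kappa_1=p$ if $f=d$, and $\kappa_1=p^2$ if $f=s$. The first row reads
$$\tilde c(n)(\eta_N-\eta_{N-1})=\kappa_1\eta_n-\eta_N+\kappa_2.$$
If $f=s$, this says that $\tilde c(n)=n^2h_2(n)+\kappa_2N^2$. Here $\kappa_2=0$, because $\tilde c$ and $h_2$ are odd on $p\Z_p$. If $f=d$, then $p\eta_n-\eta_N=p((-1)^ne_1(n)-e_1(0))$, and so
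$$\tilde c(n)=ne_1(n)+(\kappa_2-pe_1(0))(-1)^NN.$$
The last term must vanish, because $(-1)^NN$ is not $p$-adically continuous.

Thus $\Phi(z,0)=\Psi(z,0)$. By \eqref{Phi1} and \eqref{Phi2}, $\Phi=\Psi$ on $p\Z_p\times\N$, and the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{lemma}\label{Lcoef}
If $f=d$, then
$$\alpha=1+(h_1(x)+e_1(0))z+O(z^2),\qquad\beta=-e_1(x)z+O(z^2).$$
If $f=s$, then
$$\alpha=1+2h_1(x)z+2h_1(x)^2z^2+O(z^3),\qquad\beta=2e_2(x)z^2+O(z^3).$$
The functions $h_1$, $h_2$ and all the $e_j$ are analytic on each residue class, and
$$\partial h_1=-h_2,\qquad\partial e_j=-je_{j+1}\quad(j\in\Z^+).$$
\end{lemma}

\begin{proof}
We know that $\alpha_0=1$, $\beta_0=0$ and $\alpha_1(0)=-\beta_1(0)$. If $f=d$, the coefficient of $z$ in \eqref{Psirec} gives
$$\alpha_1(x)-\alpha_1(x-1)=\chi_1(x),\qquad\beta_1(x)+\beta_1(x-1)=-\chi_1(x).$$
If $f=s$, the right-hand sides are $2\chi_1(x)$ and $0$ instead. Lemma \ref{Lharm}(i) now determines $\alpha_1$ and $\beta_1$. For $f=s$, both $M(z/x)$ and $\Psi$ are diagonal modulo $z^2$, and the upper right entry of \eqref{Psirec} gives $\beta_2(x)+\beta_2(x-1)=2\chi_2(x)$. Also $2\alpha_2=\alpha_1^2$ in this case, since $\det\Psi=1$.

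By Theorem \ref{T1} it follows that $h_1$ and $e_1$ are analytic on each residue class. Differentiating the defining equations and using Lemma \ref{Lharm}(i), we find inductively that $\partial e_j=-je_{j+1}$, and that $\partial h_1+h_2$ is constant. The constant is $\partial h_1(0)$, which vanishes by Lemma \ref{Lharm}(ii).
\end{proof}

We record two facts valid for both choices of $f$. First, by \eqref{Psi0},
\begin{equation}\label{at0}
P-Q=U-V\qquad\text{at }x=0.
\end{equation}
Second, let $z=n=pN$, $U=f_N(x')$ and $V=\ve(x)f_{N-1}(x')$. Then
\begin{equation}\label{spec}
f_n(x)=P,\qquad f_{n-1}(x)=Q,\qquad\omega_n(x)=W+\frac{\ve(x)}p\,\omega_N(x').
\end{equation}
The first two equations are \eqref{frob}. For the third, differentiate \eqref{PhiY} on a residue class, where $\partial x'=1/p$, and use $\omega_n=\det(\partial Y_n,Y_n)$ and $\det(\Psi J^r)=\ve(x)$.

For fixed $N$, the values $U$ and $V$ are polynomials in $x$ on each residue class. So it suffices to prove \eqref{d1}--\eqref{s2} for $x\ne0,-1,-1/2$ and then pass to the limit.

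\begin{proof}[Proof of Theorem \ref{T2}]
(i) By Lemma \ref{Ladm}, the forms $P$, $Q$ and $zW$ have admissible coefficients, and hence so does $R_1$. By \eqref{Phi3} we have $\beta(z,-1/2)=0$. As $\det\Psi=1$, this gives $PQ=UV$ at $x=-1/2$. By \eqref{Phi3} and \eqref{at0}, $P+Q=U+V$ at $x=-1$. Thus each numerator in $R_2$ and $R_3$ vanishes at the zero of its denominator, and Lemma \ref{Ladm}(iii) applies.

Modulo $z^2$ we have $P=U+z(\alpha_1U+\beta_1V)$ and $Q=V-z(\beta_1U+\alpha_1V)$. Therefore
\begin{align*}
W&=\big(2UV\,\partial\alpha_1+(U^2+V^2)\,\partial\beta_1\big)z+O(z^2),\\
PQ-UV&=-\beta_1(U^2-V^2)z+O(z^2),\\
(P\pm Q)^2-(U\pm V)^2&=2(\alpha_1\mp\beta_1)(U^2-V^2)z+O(z^2).
\end{align*}
Lemma \ref{Lcoef} now gives the stated expansions.

(ii) Insert \eqref{spec} into \eqref{cf1}. Since $n\equiv N\pmod2$, we get
$$\sum_{k=0}^{n-1}(-1)^kd_k(x)^2=\ve(x)(-1)^{N-1}\frac N2\omega_N(x')+(-1)^{n-1}R_1,$$
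and a second use of \eqref{cf1} gives \eqref{d1}. By \eqref{cf2},
$$(2x+1)\sum_{k=0}^{n-1}d_k(x)^2=nPQ\quad\text{and}\quad\ve(x)p(2x'+1)\sum_{k=0}^{N-1}d_k(x')^2=nUV.$$
Subtraction gives \eqref{d2}. Finally, \eqref{d3} follows from \eqref{cf3} and \eqref{spec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Now \eqref{Phi3} says that $\Psi(z,-1-x)=\Psi(z,x)$. Hence $\partial\Psi$ and $W$ vanish at $x=-1/2$, and Lemma \ref{Ladm}(iii), applied to $zW$, shows that $R_4$ has admissible coefficients. By \eqref{at0} and the same symmetry, $(P-Q)^2-(U-V)^2$ vanishes at $x=0$ and at $x=-1$. As $\frac1{x(x+1)}=\frac1x-\frac1{x+1}$, the coefficients of $R_5$ are admissible too.

By Lemma \ref{Lcoef},
\begin{align*}
P&=U\exp(2h_1(x)z)+2e_2(x)Vz^2+O(z^3),\\
Q&=V\exp(-2h_1(x)z)+2e_2(x)Uz^2+O(z^3).
\end{align*}
It follows that
\begin{align*}
W&=-4h_2(x)UVz+4e_3(x)(U^2-V^2)z^2+O(z^3),\\
PQ-UV&=2e_2(x)(U^2+V^2)z^2+O(z^3),
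\end{align*}
while $(P-Q)^2-(U-V)^2=O(z)$. This gives the stated expansions.

(ii) By \eqref{cf4} and \eqref{spec},
\begin{align*}
(2x+1)\sum_{k=0}^{n-1}s_k(x)^2&=\ve(x)pN^2\omega_N(x')+n^2W\\
&=\ve(x)p(2x'+1)\sum_{k=0}^{N-1}s_k(x')^2+n^2W,
\end{align*}
which is \eqref{s1}. Equation \eqref{s2} follows from \eqref{cf5} and \eqref{spec}.
\end{proof}

\section{Proofs of Corollaries \ref{C1}--\ref{C3}}

The polynomials $d_k$ and $s_k$ map $\Z_p$ to $\Z_p$. So the values $U,V$ in Theorems \ref{T2} and \ref{T3} lie in $\Z_p$, and \eqref{tail} applies to each $R_i$.

\begin{proof}[Proof of Corollary \ref{C1}]
Apply \eqref{tail} with $m=2$ to $R_1$ and $R_2$, and with $m=3$ to $R_4$. Here $\ell(2)=0$, while $\ell(3)$ is $1$ for $p=3$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $N=1$ in Theorem \ref{T3}, so that $U=1+x'(x'+1)$ and $V=\ve(x)$. We have $\ell(5)=0$ for $p>5$, and $\ell(4)=0$ for $p>3$. The three congruences now follow from \eqref{tail}, Lemma \ref{Lharm}(iii) and the identity $E_{p-3}(x+1)=E_{p-3}(-x)$.
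\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $x=-1/m$ with $m\in\{3,4,6\}$, and let $p\equiv\delta\pmod m$ with $\delta=\pm1$. Then $x'=x$ if $\delta=1$, and $x'=-1-x$ if $\delta=-1$. In both cases
$$\ve(x)=(-1)^{\lfloor p/m\rfloor},\qquad\lambda(x)=\delta\ve(x)p,\qquad U=1+x(x+1).$$
For $m=3,4,6$ respectively, $\ve(x)$ equals $(\frac p3),(\frac{-2}p),(\frac{-1}p)$ and $U$ equals $\frac79,\frac{13}{16},\frac{31}{36}$. For odd $j$ we have the standard identities $B_j(1/4)=-jE_{j-1}/4^j$ and $B_j(1/6)=(1+2^{1-j})B_j(1/3)$. They give
$$B_{p-2}\left(\frac14\right)\equiv8E_{p-3},\qquad B_{p-2}\left(\frac16\right)\equiv5B_{p-2}\left(\frac13\right)\pmod p.$$
So \eqref{p4} yields the first three congruences.

Now let $p>5$ and $x=-1/2$. Then $x'=-1/2$ and $U=3/4$, and \eqref{p5a} becomes
\begin{equation}\label{half}
\sum_{k=0}^{p-1}s_k\left(-\tfrac12\right)^2\equiv\leg{-1}p\left(1-\tfrac32p^3\,\partial h_2\left(-\tfrac12\right)\right)-\tfrac78p^4\,\partial e_3\left(-\tfrac12\right)\pmod{p^5}.
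\end{equation}
By Lemmas \ref{Lcoef} and \ref{Lharm}(iii),
$$\partial e_3\left(-\tfrac12\right)=-3e_4\left(-\tfrac12\right)\equiv-\tfrac32E_{p-5}\left(\tfrac12\right)\equiv-24E_{p-5}\pmod p.$$
The continuous function $h_2(x)+h_2(x-1/2)-4h_2(2x)$ has period $1$, so it is constant. Differentiating at $0$ gives $\partial h_2(-1/2)=7\,\partial h_2(0)$.

On $p\Z_p$ the even function $h_1$ has an expansion $c_2w^2+c_4w^4+\cdots$. Here $v(c_j)\ge-\ell(j+1)$, by Lemma \ref{Lcoef} and the admissibility of $\alpha$. Hence $H_{p-1}=h_1(p)\equiv c_2p^2\pmod{p^4}$. Since $\partial h_2(0)=-2c_2$, we obtain
$$p^2\,\partial h_2\left(-\tfrac12\right)\equiv-14H_{p-1}\pmod{p^4}.$$
Substituting these values into \eqref{half} gives \eqref{KW5}.
\end{proof}

\end{document}
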